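\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Bosons and Einstein Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The heat capacity of $N$ ideal bosons with discrete spectrum is studied in the canonical ensemble, with no limit procedure. We compare it with that of independent Einstein oscillators, one for each excited level. For every spectrum, every $N$ and every temperature, the gas is shown to have both the smaller heat capacity and the smaller slope. The proof rests on a new inequality for third cumulants of occupation numbers, whose fourth-order analogue is false. Whenever the oscillators have a continuous thermodynamic limit, the specific heat therefore cannot diverge, and on heating it can jump only downwards. In harmonic traps the result excludes, for the canonical Gibbs state, the second critical temperature predicted by Celeghini and Rasetti.
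\end{abstract}

\subsection*{Introduction}

The statistics of bosons depends on the spectrum they occupy and on their number. Celeghini and Rasetti \cite{CR,BEC} stressed that in a magnetic trap the first is discrete and the second finite. From a most probable distribution, continued analytically in the multiplicity $g$ of the levels, they predicted a new behavior of the specific heat: on cooling it falls almost to zero at $T_c$, and then shows a spike when half of the atoms are condensed. This raises a general question: which shapes can the heat capacity of a finite ideal Bose gas have?

Much is known for large $N$. Below $T_c$ the excited levels behave as independent oscillators \cite{Nav,GH}. The critical region is described by scaling functions \cite{KK}, and there are rigorous limit theorems \cite{CD} and large deviation estimates \cite{DL} for the condensate. The exact inequalities that we know for all $N$ and all spectra concern the first two derivatives of the free energy. The closest are the correlation inequalities of S\"ut\H{o} \cite{Sut} and a recent convexity theorem of Sra \cite{Sra}. The slope of the heat capacity is a third derivative, and is not controlled by them.

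We consider levels $0=\epsilon_0\le\epsilon_1\le\dots$, repeated according to multiplicity, with $\sum_i e^{-\beta\epsilon_i}<\infty$ for all $\beta=1/T>0$, and we set $k_B=1$. Let $C_N(T)$ be the canonical heat capacity of $N\ge1$ bosons, and let
\[
C_E(T)=\sum_{\epsilon_i>0}\frac{(\beta\epsilon_i/2)^2}{\sinh^2(\beta\epsilon_i/2)}
\]
be that of the Einstein oscillators, a smooth nondecreasing function of $T$. It will be shown that, with no further assumption,
\begin{equation}
C_N\le C_E\qquad\text{and}\qquad\frac{dC_N}{dT}\le\frac{dC_E}{dT}\;. \label{main}
\end{equation}
The first inequality follows easily from \cite{Sut}. The second is our main result: once the heat capacity has dropped below the Einstein curve, it never recovers any part of the difference.

We first collect the recursions in $N$ and derive a lower bound on correlations. We then prove the inequality for third cumulants, which complements those of S\"ut\H{o} much as the Griffiths-Hurst-Sherman inequality \cite{GHS} complements those of Griffiths. From it we obtain (\ref{main}), which is finally applied to Bose-Einstein condensation.

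\subsection*{Occupation Numbers and Recursions}

It is enough to treat finitely many levels. Indeed the partition functions of truncated spectra converge locally uniformly for ${\rm Re}\,\beta>0$, and so do their derivatives.

We assign to each level an activity $x_i>0$, for the moment arbitrary. The occupation numbers, with $\sum n_i=N$, have probability $Z_N^{-1}\prod x_i^{n_i}$, and $Z_0=1$. Put
\[
z_N=Z_{N-1}/Z_N\;,\qquad z_0=0\;.
\]
Clearly $x_iz_N\le1$. Two known results will be used.

\begin{itemize}
\item[(A)] The sequence $z_0,z_1,z_2,\dots$ is nondecreasing \cite{LPZ,Sut} and concave \cite{Dow,SY}. Both properties are also in \cite{Sra}.
\item[(B)] For each $N$, the ratio $Z_{N+1}/Z_N$ is a convex function of $x$ on the positive orthant (\cite{Sra}, Theorem 2.1).
\end{itemize}

The probability that $n_i\ge k$ is, for $1\le k\le N$,
\[
\omega_{ik}=x_i^k\,Z_{N-k}/Z_N=x_i^k\,z_Nz_{N-1}\cdots z_{N-k+1}\;,
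\]
and it vanishes for $k>N$. We introduce
\[
m_i=\sum_{k\ge1}\omega_{ik}=\langle n_i\rangle\;,\qquad
v_i=\sum_{k\ge1}k\,\omega_{ik}\;,\qquad
w_i=\sum_{k\ge1}k^2\omega_{ik}\;,
\]
adding a superscript when $N$ has to be specified. By (A) all three are nondecreasing in $N$. Hence
\[
p_i^N=m_i^N-m_i^{N-1}
\]
is a probability distribution on the levels. Shifting $k$ by one gives
\begin{equation}
\begin{aligned}
m_i^N&=x_iz_N\,(m_i^{N-1}+1)\;,\\
v_i^N&=m_i^N+x_iz_N\,v_i^{N-1}\;,\\
w_i^N&=x_iz_N\,(w_i^{N-1}+2v_i^{N-1}+m_i^{N-1}+1)\;,
\end{aligned}\label{rec}
\end{equation}
the first of which is a classical recursion \cite{Sch}.

For real vectors $t,t',t''$ let $V(t,t')$ be the covariance of $\sum t_in_i$ and $\sum t_i'n_i$, and let $K(t,t',t'')$ be the analogous third cumulant. Both vanish if one argument is a constant vector. Products of vectors are taken componentwise. Given $t$, a dot denotes the derivative at $\tau=0$ along $x_i\mapsto x_ie^{\tau t_i}$. Thus
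\[
V(t',t)=\sum t_i'\,\dot m_i\;,\qquad K(t',t,t)=\sum t_i'\,\ddot m_i\;,\qquad \sum\dot m_i=\sum\ddot m_i=0\;.
\]
For $F=Z_{N+1}/Z_N$ we have $x_i\,\partial F/\partial x_i=F\,p_i^{N+1}$. The chain rule and (B) then give
\begin{equation}
c\equiv\frac{\dot F}{F}=\sum p_i^{N+1}t_i\;,\qquad
\frac{\ddot F}{F}\ge\sum p_i^{N+1}t_i^2\;,\qquad
r\equiv\frac{\ddot F}{F}-c^2\ge0\;. \label{conv}
\end{equation}

We write the covariance matrix as
\[
{\rm Cov}(n_i,n_j)=v_i\,\delta_{ij}-W_{ij}\;.
\]
The matrix $W$ is symmetric and $\sum_jW_{ij}=v_i$. Differentiating the first line of (\ref{rec}) with respect to $\ln x_j$, and using the second, we find
\begin{equation}
W_{ij}^N=m_i^Np_j^N+x_iz_N\,W_{ij}^{N-1}\;,\qquad W^0=0\;. \label{Wrec}
\end{equation}
So $W_{ij}\ge0$, which for $i\ne j$ is the negative correlation found in \cite{Sut}. We need a quantitative form of it.

\medskip\noindent{\bf Lemma 1.} {\it For all $i$, $j$ and $N$,}
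\begin{equation}
W_{ij}^N\ge\tfrac12\,v_i^N\,p_j^{N+1}\;. \label{half}
\end{equation}

\noindent{\it Proof.} The case $N=0$ is trivial, so let $N\ge1$. Since $\omega_{jk}^{N-1}=\omega_{jk}^N\,z_{N-k}/z_N$, concavity of $z$ gives
\[
p_j^N=\sum_k\omega_{jk}^N\,\frac{z_N-z_{N-k}}{z_N}\;\ge\;v_j^N\,\frac{z_{N+1}-z_N}{z_N}\;.
\]
Subtracting two consecutive instances of the first line of (\ref{rec}), we get
\begin{equation}
p_j^{N+1}=x_jz_{N+1}\,p_j^N+m_j^N\,\frac{z_{N+1}-z_N}{z_N}\;\le\;p_j^N\Big(1+\frac{m_j^N}{v_j^N}\Big)\;. \label{grow}
\end{equation}

Next we compare levels. If $a_k>0$ and $b_k$ is nondecreasing in $k$, the average $\sum a_kb_kx^k/\sum a_kx^k$ is nondecreasing in $x$. We claim that
\begin{equation}
\frac{v_i^N}{m_i^N}\le\frac{v_j^N}{m_j^N}\qquad\text{and}\qquad
\frac{p_i^{N+1}}{v_i^N}\le\frac{p_j^{N+1}}{v_j^N}\qquad\text{if }x_i\le x_j\;. \label{ord}
\end{equation}
The first is the case $b_k=k$. For the second we write
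\[
p_j^{N+1}=\sum_{k=1}^Nk\,\omega_{jk}^N\,b_k+\frac{x_j^{N+1}}{Z_{N+1}}\;,\qquad
b_k=\frac1{z_{N+1-k}}\cdot\frac{z_{N+1}-z_{N+1-k}}{k}\;.
\]
By (A) both factors of $b_k$ are nonnegative and nondecreasing in $k$. The last term, divided by $v_j^N$, also increases with $x_j$, because $v_j^N$ contains only powers $x_j^k$ with $k\le N$. This proves (\ref{ord}).

For $x_i\le x_j$ we now use induction on $N$. Eqs.(\ref{Wrec}), (\ref{rec}), (\ref{ord}) and (\ref{grow}) give in turn
\begin{align*}
W_{ij}^N&\ge p_j^N\big(m_i^N+\tfrac12x_iz_Nv_i^{N-1}\big)=\tfrac12\,p_j^N\,(v_i^N+m_i^N)\\
&\ge\tfrac12\,v_i^Np_j^N\Big(1+\frac{m_j^N}{v_j^N}\Big)\ge\tfrac12\,v_i^Np_j^{N+1}\;.
\end{align*}
For $x_i>x_j$, symmetry and (\ref{ord}) give $W_{ij}^N=W_{ji}^N\ge\frac12v_j^Np_i^{N+1}\ge\frac12v_i^Np_j^{N+1}$. \hfill$\square$

\subsection*{Third Cumulants}

For independent geometric variables the third cumulant of $\sum t_in_i$ equals $\sum w_it_i^3$. When the total number is fixed, this sum becomes an upper bound on the positive cone.

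\medskip\noindent{\bf Theorem 1.} {\it For all activities, all $N\ge1$ and all $t$ with $t_i\ge0$,}
\begin{equation}
K(t,t,t)\;\le\;\sum_iw_i\,t_i^3\;=\;\frac16\sum_it_i^3\,\big\langle n_i(n_i+1)(2n_i+1)\big\rangle\;. \label{cubic}
\end{equation}

The comparison does not hold term by term, since for $N=1$ the joint cumulant of three different levels is positive. We argue instead by a maximum principle.

\medskip\noindent{\it Proof.} For $N=1$ the right hand side is the third moment of a nonnegative random variable. This exceeds the third cumulant by $3\mu\,{\rm Var}+\mu^3\ge0$, where $\mu$ is the mean.

Assume (\ref{cubic}) for $N$. In the rest of the proof primes refer to $N+1$ particles, and $y_i=x_iz_{N+1}\le1$. Let $\lambda$ be the maximum of $K'(t,t,t)/\sum w_i't_i^3$ over $t\ge0$, $t\neq0$. It is attained, by homogeneity. Suppose that $\lambda>1$, and fix a maximizer $t$. The gradient of $K'(t,t,t)$ has components $3\ddot m_i'$, so the first order conditions read
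\[
\zeta_i\equiv\lambda w_i't_i^2-\ddot m_i'\ge0\;,\qquad t_i\,\zeta_i=0\;.
\]

Take $c\ge0$ and $r\ge0$ from (\ref{conv}). Then $\dot y_i=(t_i-c)y_i$ and $\ddot y_i=[(t_i-c)^2-r]\,y_i$. Differentiating $m_i'=y_i(m_i+1)$ twice gives
\[
\ddot m_i'/y_i=\ddot m_i+2(t_i-c)\,\dot m_i+[(t_i-c)^2-r]\,(m_i+1)\;.
\]
With the last line of (\ref{rec}) this becomes
\begin{equation}
\ddot m_i=\lambda w_it_i^2-\frac{\zeta_i}{y_i}+(m_i+1)\,\varphi(t_i)+2\big[\lambda v_it_i^2-(t_i-c)\,\dot m_i\big]\;, \label{key}
\end{equation}
where $\varphi(u)=\lambda u^2-(u-c)^2+r$. This function increases on $u\ge0$, and $\varphi(c/2)\ge0$. Hence there is $a\in[0,c/2]$ such that $(u-a)\varphi(u)\ge0$ for all $u\ge0$.

We multiply (\ref{key}) by $t_i-a$ and sum. Since $\sum\ddot m_i=0$ and $t_i\zeta_i=0$,
\begin{equation}
\begin{aligned}
K(t,t,t)-\lambda\sum w_it_i^3={}&a\Big(\sum\frac{\zeta_i}{y_i}-\lambda\sum w_it_i^2\Big)\\
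&+\sum(m_i+1)(t_i-a)\,\varphi(t_i)+2R\;,
\end{aligned}\label{three}
\end{equation}
with $R=\sum(t_i-a)\,[\lambda v_it_i^2-(t_i-c)\dot m_i]$. The second term on the right is nonnegative by the choice of $a$. So is the first, because $\sum\ddot m_i'=0$ implies
\[
\sum\zeta_i/y_i\ge\sum\zeta_i=\lambda\sum w_i't_i^2\ge\lambda\sum w_it_i^2\;.
\]

It remains to consider $R$. Put $b_i=\sum_jW_{ij}t_j\ge0$, so that $\dot m_i=v_it_i-b_i$. Then
\[
R=(\lambda-1)\sum v_it_i^2(t_i-a)+c\,V(t,t)+\sum b_it_i(t_i-a)\;.
\]
Let $S=\sum v_it_i=\sum b_i$ and $Q=\sum b_it_i$. Lemma 1 gives $Q\ge cS/2\ge aS$. Moreover $\sum v_it_i^2=Q+V(t,t)\ge aS$. Therefore
\begin{align*}
\sum b_it_i(t_i-a)&=\sum b_i(t_i-a)^2+a\,(Q-aS)\ge0\;,\\
\sum v_it_i^2(t_i-a)&=\sum v_it_i(t_i-a)^2+a\Big(\sum v_it_i^2-aS\Big)\ge0\;,
\end{align*}
and $R\ge0$. Eq.(\ref{three}) now yields $K(t,t,t)\ge\lambda\sum w_it_i^3>\sum w_it_i^3$, against the induction hypothesis. Thus $\lambda\le1$. \hfill$\square$

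\medskip
Nothing similar holds at fourth order. Take one level of activity $1$ and $G$ levels of activity $\Lambda/G$, and let $G\to\infty$. The number $X$ of particles in the $G$ levels becomes a Poisson variable of mean $\Lambda$, conditioned on $X\le N$. Without the constraint all its cumulants equal $\Lambda$. With the constraint,
\[
P(X=N-k)\propto\prod_{0\le j<k}\frac{N-j}{\Lambda}\le\Big(\frac N\Lambda\Big)^k\;.
\]
For $\Lambda=N+N^{2/3}$ and $N\to\infty$, the variable $N^{-1/3}(N-X)$ thus converges, with all moments, to a standard exponential. The fourth cumulant of $X$ is asymptotic to $6N^{4/3}\gg\Lambda$.

\subsection*{Heat Capacity}

From now on $\theta_i=\beta\epsilon_i$ and $x_i=e^{-\theta_i}$. Differentiating the partition function gives
\begin{equation}
C_N=V(\theta,\theta)\;,\qquad T\frac{dC_N}{dT}=K(\theta,\theta,\theta)-2V(\theta,\theta)\;. \label{slope}
\end{equation}
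Theorem 1 with $t=\theta$ does not yet give (\ref{main}), because the variance enters (\ref{slope}) with the wrong sign. We shall split $\theta$ into two parts, and treat one of them by the following inequality. Put $s_i=1-x_i$.

\medskip\noindent{\bf Lemma 2.} {\it For every real vector $t$,}
\begin{equation}
K(s,t,t)\le2V(xt,t)+V(s,t^2)\;. \label{sum}
\end{equation}

\noindent{\it Proof.} Summing the first line of (\ref{rec}) over the levels gives $\sum x_i(m_i+1)=(N+1)F$. We differentiate this identity twice along $t$, and separately once along $t^2$:
\begin{align*}
K(x,t,t)+2V(xt,t)+\sum x_it_i^2(m_i+1)&=(N+1)\,\ddot F\;,\\
V(x,t^2)+\sum x_it_i^2(m_i+1)&=(N+1)\,F\sum p_i^{N+1}t_i^2\;.
\end{align*}
By (\ref{conv}) the first line is at least the second. Replacing $x$ by $1-s$ in $K(x,t,t)$ and $V(x,t^2)$ gives (\ref{sum}). \hfill$\square$

\medskip
We also need an elementary estimate. Define
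\[
\rho_i=\theta_i-s_i\ge0\;,\qquad\sigma_i=\rho_i+\tfrac12s_i\;,\qquad G_{ij}=3\sigma_i\sigma_j+\tfrac14s_is_j\;.
\]

\noindent{\bf Lemma 3.} {\it For all $\theta_i,\theta_j>0$,}
\begin{equation}
(x_i+x_j)\,G_{ij}+\tfrac12\,(G_{ii}s_j+G_{jj}s_i)\ge2\,\theta_i\theta_j\;. \label{two}
\end{equation}

\noindent{\it Proof.} As a function of $\theta$, the ratio
\[
\alpha=\rho/\theta=\int_0^1(1-e^{-u\theta})\,du
\]
is increasing, with $d\alpha/d\theta\le1/2$. We have $s=\theta(1-\alpha)$ and
\[
G_{ij}=\theta_i\theta_j\,\big[1+\tfrac12(\alpha_i+\alpha_j)+\alpha_i\alpha_j\big]\;.
\]
Since $\theta(1+\alpha+\alpha^2)$ increases and $1-\alpha$ decreases, the rearrangement inequality gives
\[
\frac{G_{ii}s_j+G_{jj}s_i}{\theta_i\theta_j}\ge\sum_{l=i,j}s_l\,(1+\alpha_l+\alpha_l^2)\;.
\]
Put $h=s/2-x\alpha$. Expanding, we find that the difference of the two sides of (\ref{two}), divided by $\theta_i\theta_j$, is at least
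\[
\sum_{l=i,j}\Big(\alpha_l-\frac{s_l}2+\frac{s_l\alpha_l^2}2\Big)-(\alpha_ih_j+\alpha_jh_i)\;.
\]
Now $dh/d\theta=x\,(\frac12+\alpha-d\alpha/d\theta)\ge0$. Rearranging again, we may replace the last bracket by $\alpha_ih_i+\alpha_jh_j$. What is left is
\[
\frac12\sum_{l=i,j}\big[(2-s_l)(\alpha_l+\alpha_l^2)-s_l\big]\;.
\]
The series of $\alpha=\int_0^1[1-(1-s)^u]\,du$ in powers of $s$ has nonnegative coefficients, so $\alpha\ge s/2+s^2/12+s^3/24$. Hence $\alpha+\alpha^2\ge s/2+s^2/3+s^3/8+7s^4/144$, and for $0\le s\le1$
\[
(2-s)(\alpha+\alpha^2)-s\ge\frac{s^2}{144}\,(24-12s-4s^2-7s^3)\ge0\;. \qquad\square
\]

\medskip\noindent{\bf Theorem 2.} {\it For every spectrum and every $N\ge1$, the deficit $D_N(T)=C_E(T)-C_N(T)$ is nonnegative and nondecreasing in $T$.}

\medskip\noindent{\it Proof.} The vectors $\theta,s,\rho,\sigma$ vanish on the levels of zero energy, so all sums below run over $\epsilon_i>0$. For the oscillators the $n_i$ are independent, with $P(n_i\ge k)=x_i^k$. Denote their cumulants by $\bar V$ and $\bar K$. These are diagonal, with entries
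\[
\bar v_i=\sum_kk\,x_i^k=\frac{x_i}{s_i^2}\;,\qquad
\bar w_i=\sum_kk^2x_i^k=\frac{x_i(1+x_i)}{s_i^3}\;.
\]
Eq.(\ref{slope}) holds for $C_E$ with these cumulants. Since $x_0=1$, we have $z_N\le1$ and $\omega_{ik}\le x_i^k$, so $v_i\le\bar v_i$ and $w_i\le\bar w_i$. The form $\Delta=\bar V-V$ thus has nonnegative entries,
\[
\Delta_{ij}=(\bar v_i-v_i)\,\delta_{ij}+W_{ij}\ge0\;,
\]
and $D_N=\Delta(\theta,\theta)\ge0$.

Let $\Gamma=\bar K-K$. Theorem 1 gives $\Gamma(\rho,\rho,\rho)\ge0$. For the oscillators (\ref{sum}) is an equality, because $s_i\bar w_i=(2x_i+s_i)\bar v_i$. Therefore, for $t=\sigma$ and for $t=s$,
\[
\Gamma(s,t,t)\ge\sum_{i,j}\Delta_{ij}\,\big[(x_i+x_j)\,t_it_j+\tfrac12(t_i^2s_j+t_j^2s_i)\big]\;.
\]
Since $\theta=\rho+s$ and $\Gamma$ is symmetric and trilinear,
\begin{align*}
\Gamma(\theta,\theta,\theta)&=\Gamma(\rho,\rho,\rho)+3\,\Gamma(s,\sigma,\sigma)+\tfrac14\,\Gamma(s,s,s)\\
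&\ge\sum_{i,j}\Delta_{ij}\,\big[(x_i+x_j)\,G_{ij}+\tfrac12(G_{ii}s_j+G_{jj}s_i)\big]\;\ge\;2\,\Delta(\theta,\theta)\;,
\end{align*}
the last step being Lemma 3. By (\ref{slope}), $T\,dD_N/dT=\Gamma(\theta,\theta,\theta)-2\Delta(\theta,\theta)\ge0$. \hfill$\square$

\medskip
The result is sharp in several respects. For a nondegenerate ground state both inequalities in (\ref{main}) become equalities as $N\to\infty$ at fixed $T$. For two levels $0$ and $\epsilon$, the deficit is the heat capacity of one oscillator of energy $(N+1)\epsilon$. It is positive and bounded, so in Theorem 2 it cannot be replaced by $T^{-\eta}D_N$ for any $\eta>0$.

The value $g=1$ also marks a boundary. Give each of the two levels the $su(1,1)$ weight $g(g+1)\cdots(g+n-1)/n!$ used in \cite{CR}. As $T\to0$, the ratio of $C_N$ to the heat capacity of the unconstrained excited level tends to $N/(N+g-1)$. The deficit is therefore negative if $g<1$. Positive integer values of $g$ are covered by Theorem 2, by repeating levels.

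\subsection*{Bose-Einstein Condensation}

Theorem 2 restricts the singularities that condensation can produce. Consider a sequence of spectra with $N\to\infty$. Suppose that, on an open interval of temperatures, $N^{-1}\ln Z_N$ converges and $C_E/N$ converges to a continuous function.

Since $0\le D_N\le C_E$, the monotone functions $D_N/N$ are locally bounded. By Helly's theorem every subsequence has a further subsequence that converges pointwise. The corresponding limit of $C_N/(N\beta^2)$ is the distributional second derivative in $\beta$ of the limit of $N^{-1}\ln Z_N$. All these monotone limits therefore agree almost everywhere, and hence at their points of continuity.

It follows that {\it the specific heat $C_N/N$ converges, except at most at countably many temperatures, to a continuous function minus a nondecreasing one}. It cannot diverge, and on heating each of its jumps is downward. The jump from almost $0$ to $3$ at $T_c$ found in \cite{CR} is thus impossible in any such environment.

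For harmonic traps there is also a bound linear in $N$. In $d$ dimensions, with arbitrary frequencies $\nu_1,\dots,\nu_d$, the quantum numbers of a single particle are distributed as $\lfloor\xi_l/(\beta h\nu_l)\rfloor$, with independent standard exponentials $\xi_l$. Hence $\beta\epsilon\le\xi_1+\dots+\xi_d$, whose third moment is $d(d+1)(d+2)$. At inverse temperature $k\beta$ this reads
\[
\sum_i(k\theta_i)^3x_i^k\le d(d+1)(d+2)\sum_ix_i^k\;.
\]
We multiply by $Z_{N-k}/(kZ_N)$ and sum over $k$, recalling that $\sum_{i,k}\omega_{ik}=N$. Theorem 1 and (\ref{slope}) then give, for all $N$, $T$ and frequencies,
\begin{equation}
T\frac{dC_N}{dT}+2\,C_N\le d(d+1)(d+2)\,N\;. \label{lin}
\end{equation}
For $d=3$ the constant is $60$. The usual law $C=12N\,[\zeta(4)/\zeta(3)]\,(T/T_c)^3$ gives about $54$ just below $T_c$.

We turn to the isotropic trap of \cite{CR}, in units $h\nu=1$. The energy $k$ has multiplicity $(k+1)(k+2)/2$, and we put $T_c=(N/\zeta(3))^{1/3}$, assuming $T_c>5$. Let $X$ be the total number of quanta of the independent oscillators, and let $\Phi(\beta)=-\ln P(X\le N)$. Then
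\[
\ln Z_N=-\sum_{i\ge1}\ln(1-x_i)-\Phi\;,\qquad D_N=\beta^2\,\Phi''\;,
\]
while $\Phi\ge0$ and $\Phi'\le0$. Let $\beta_*=1/T_*$ with $T_*=T+1$. By Taylor's formula and Theorem 2,
\begin{equation}
\Phi(\beta_*)\ge\int_{\beta_*}^\beta(u-\beta_*)\,\Phi''(u)\,du
\ge D_N(T)\,\frac{(\beta-\beta_*)^2}{2\beta^2}=\frac{D_N(T)}{2T_*^2}\;. \label{tay}
\end{equation}

Choose $T_*=T_c-4$. The exponential Chebyshev inequality with parameter $\beta_*/2$, and the convexity of the cumulant generating function, give at this temperature
\[
P(X>N)\le e^{-(N-M)/2T_*}\;,\qquad
M=\sum_{k\ge1}\frac{(k+1)(k+2)/2}{e^{\beta_*(k-1/2)}-1}\;.
\]
With $q=k-1/2$ the numerator is at most $q^2/2+6q$. The functions $q^2/(e^{\beta_*q}-1)$ and $q/(e^{\beta_*q}-1)$ are unimodal, so each sum is at most the integral plus the maximum. Thus
\[
M\le\zeta(3)T_*^3+\tfrac12T_*^2+6\,\big[\zeta(2)T_*^2+T_*\big]\;.
\]
As $N=\zeta(3)(T_*+4)^3$, we obtain $N-M\ge4T_*^2+50T_*$, and so $P(X>N)\le e^{-2T_c-17}$. Eq.(\ref{tay}) and the monotonicity of $D_N$ then yield
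\begin{equation}
0\le C_E(T)-C_N(T)\le3\,T_c^2\,e^{-2T_c-17}\qquad\text{for all }T\le T_c-5\;. \label{exp}
\end{equation}

For $N=10^6$, the case displayed in \cite{CR}, $T_c\approx94.05$. For $T\le89$ the heat capacity therefore differs from the increasing function $C_E$ by less than $10^{-84}$. This range contains the temperature, close to $2^{-1/3}T_c\approx75$, at which half of the atoms are condensed. There is neither a spike nor an interval of vanishing specific heat between that temperature and $T=89$. At higher temperatures, critical region included, (\ref{main}) and (\ref{lin}) remain valid.

These statements concern the canonical Gibbs state of the ideal gas; we make no claim on interacting or microcanonical systems. The curve of \cite{CR} comes from a different prescription, which selects one configuration at fixed $N$ and $E$ and assigns to it a one-particle entropy. At $g=1$ all configurations of given $N$ and $E$ are equally likely, and there is no reason for the selected one to be typical.

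In conclusion, discreteness of the spectrum and finiteness of $N$ can be kept exactly. At fixed number, the heat capacity of ideal bosons is that of the Einstein oscillators minus a deficit that can only grow with temperature. The environment decides where and how fast the deficit grows, but this structure is the same for all spectra.

\end{document}
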